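# The "inversion relation" method on a cylinder: the free energy of the chiral Potts model at finite width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the largest eigenvalue of the transfer matrix of the $N$-state chiral Potts model ($N\ge3$) on a cylinder of finite width $L$, at any temperature below critical. The inversion relation method usually rests on analyticity assumptions. We keep the terms that it discards and prove the analyticity that is needed. The eigenvalue is then an explicit integral over the solution of $N-1$ non-linear integral equations. This holds for every $L$ when the two vertical rapidities are mirror images of one another, and for general vertical rapidities when $L$ exceeds an explicit threshold. Near criticality we prove that the finite-width free energy converges to the scaling function of the thermally perturbed $Z_N$ parafermion field theory.

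## 1 Introduction

Onsager's solution of the Ising model [1] gives the largest eigenvalue of the transfer matrix at any width. From it one obtains the bulk free energy, the finite-width corrections, and their scaling form near criticality. For the solvable chiral Potts model [2] with positive weights, the published results known to us concern only the large-lattice limit.

Baxter has obtained the bulk free energy in three ways: from the star-triangle relation [3], from the functional relations of [4, 5] in the limit of large width [6], and by Stroganov's inversion relation method [7, 8]. The last derivation makes two assumptions. One is that the partition function per site is analytic and non-zero in a principal domain. The other is that an auxiliary function $\tau_2$ has only one of its $N$ possible branch cuts. The Riemann surface of the result [9] and the interfacial tension [10, 11] have also been found. Finite-size levels have been studied in the superintegrable case [12], where the weights are not positive.

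Here we solve the exact finite-lattice inversion relation. We show that:

a) the eigenvalues that enter it have no zeros in certain domains, so no analyticity assumption is needed (Theorem 1);

b) the largest eigenvalue is given exactly by (33), whose first term is the bulk free energy (Theorem 2);

c) the remaining terms have a scaling limit, given by the thermodynamic Bethe ansatz (TBA) equations that Al. Zamolodchikov [13] and Klassen and Melzer [14] obtained from field-theoretic $S$-matrices (Theorem 3).

The passage from fusion relations to integral equations is due to Klümper and Pearce [15], who take the zero-free strips as an input. Pearce and Nienhuis [16] applied it to the scaling limit of RSOS models. The closure of such relations at roots of unity is known from the XXZ chain [17], and the contraction argument in case (A) of our Lemma follows Hilfiker and Runkel [18]. The only properties of the chiral Potts model that we import are the algebraic ones in section 2.

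## 2 The transfer matrices and their functional relations

Fix $N\ge3$ and $0<k<1$, and set $k'=(1-k^2)^{1/2}$, $\gamma=\pi/N$, $\omega=e^{2i\gamma}$. Zero temperature is $k'=0$ and criticality is $k=0$. A rapidity is a point on the curve

$$kx^N=1-k'/\lambda,\qquad ky^N=1-k'\lambda,\qquad \lambda=\mu^N,\qquad t=xy. \tag{1}$$

The weights, periodic in $n$ with period $N$, are

$$W_{pq}(n)=\Big(\frac{\mu_p}{\mu_q}\Big)^n\prod_{j=1}^n\frac{y_q-\omega^jx_p}{y_p-\omega^jx_q},\qquad 
\overline W_{pq}(n)=(\mu_p\mu_q)^n\prod_{j=1}^n\frac{\omega x_p-\omega^jx_q}{y_q-\omega^jy_p}. \tag{2}$$

For real $u$, define $v$ by $\sin v=k\sin u$, $|v|<\pi/2$, and put

$$x=e^{i(u+v-\pi)/N},\qquad y=e^{i(u-v)/N},\qquad \mu=e^{-iv/N}\Big(\frac{\cos v-k\cos u}{k'}\Big)^{1/N}. \tag{3}$$

The weights are positive when $u_p<u_q<u_p+\pi$, which is the physical regime.

We draw the square lattice diagonally, with $L$ spins per row and $n_{L+1}=n_1$. The vertical rapidities alternate between $p$ and $p'$, and the two transfer matrices are

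$$T_{nn'}=\prod_{j=1}^LW_{pq}(n_j-n_j')\overline W_{p'q}(n_{j+1}-n'_j),\qquad 
\hat T_{nn'}=\prod_{j=1}^L\overline W_{pq}(n_j-n_j')W_{p'q}(n_j-n'_{j+1}). \tag{4}$$

They depend on $q$ only through $(x_q,y_q)$. Throughout, $p$ and $p'$ have the form (3) with

$$|u_p|<\pi/2,\qquad |u_{p'}|<\pi/2,$$

so that they lie in the principal domain of [8]. We write $\prod_p$ and $\sum_p$ for products and sums over these two rapidities, and usually drop the suffix $q$.

### The relations

We quote the following from [5], in the form given in section 2 of [8]. The product $T(q)\hat T(q')$ is proportional to $T(q')\hat T(q)$, and likewise with $T$ and $\hat T$ interchanged. All the $T(q)\hat T(q')$ commute with one another, with the global spin shift, and with certain matrices $\tau_j(t)$. The latter are polynomials in $t$ of degree at most $(j-1)L$.

At $u_q=\pi/2$ both matrices (4) are positive. Let $\mathbf v$ be the Perron vector of $T\hat T$ there, and let $\hat{\mathbf v}=\hat T\mathbf v$. Then $\mathbf v$ is invariant under the spin shift, and for all $q$

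$$T\hat{\mathbf v}=T(x,y)\,\mathbf v,\qquad \hat T\mathbf v=\hat T(x,y)\,\hat{\mathbf v}$$

with scalar factors. Put $\Lambda(x,y)=T(x,y)\hat T(x,y)$. In the physical regime $\Lambda$ is the largest eigenvalue of $T\hat T$, so $\Lambda^{1/2L}$ is the partition function per site of the infinite cylinder.

From now on $\tau_j(t)$ means the eigenvalue on $\mathbf v$. It depends continuously on $k,u_p,u_{p'}$. Define $[a,b]=(a^N-b^N)/(a-b)$ and

$$z(t)=\omega^L\prod_p\Big(\frac{\mu_p(t_p-t)}{y_p^2}\Big)^L,\qquad 
\alpha(\lambda)=\Big(\frac{k'}{k^2\lambda}\Big)^L\prod_p\Big(\frac{1-\lambda\lambda_p}{y_p^N}\Big)^L, \tag{5}$$

with $\bar\alpha=\alpha(1/\lambda)$. Then $\tau_0=0$, $\tau_1=1$, and

$$\begin{aligned}\tau_{j+1}(t)&=\tau_j(t)\tau_2(\omega^{j-1}t)-z(\omega^{j-1}t)\tau_{j-1}(t),\qquad 1\le j\le N,\\ 
\tau_{N+1}(t)&=z(t)\tau_{N-1}(\omega t)+\alpha+\bar\alpha,\end{aligned} \tag{6}$$

$$\tau_2(t)T(\omega x,y)=\Big[\frac{(y_p-\omega x)(t_{p'}-t)}{y_py_{p'}(x_{p'}-x)}\Big]^LT(x,y)
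+\Big[\frac{\omega\mu_p\mu_{p'}(x_{p'}-\omega x)(t_p-\omega t)}{y_py_{p'}(y_p-\omega^2x)}\Big]^LT(\omega^2x,y). \tag{7}$$

Finally, take the cases $j=1$ and $j=N$ of equation (3.46) of [5], and multiply each by its companion with $p\leftrightarrow p'$, $T\leftrightarrow\hat T$. This gives

$$\Lambda(x,y)\Lambda(y,\omega x)=\prod_p\Big(\frac{N[t_p,t]}{[x_p,x][y_p,y]}\Big)^L\Big(1+\frac{z(t)\tau_{N-1}(\omega t)}{\alpha}\Big)^2, \tag{8}$$

$$\Lambda(x,y)\Lambda(y,x)=\prod_p\Big(\frac{Ny_p^{2N-2}}{[y_p,x][y_p,y]}\Big)^L\tau_N(t)^2. \tag{9}$$

Equation (8) is the inversion relation. In [8] its last factor is replaced by one.

## 3 The functional relations in a strip

Put $t=\omega^{-1/2}e^\theta$ and $\sigma=e^{N\theta/2}$. The rapidity $p$ is then at $\theta_p=2iu_p/N$, $\sigma_p=e^{iu_p}$. Let $S$ be the strip $|\mathrm{Im}\,\theta|\le\gamma$ together with the two points $\pm\infty$, and write $F^\pm(\theta)=F(\theta\pm i\gamma)$. With $\chi=\prod_p\mu_p^{1/2}/y_p$, define

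$$\begin{gathered}\zeta(\theta)=z(t)=\chi^{2L}\prod_p(e^\theta-e^{\theta_p})^L,\\ 
f_j(\theta)=\tau_j(e^{\theta+i(N-j)\gamma}),\qquad \varphi_j(\theta)=\prod_{n=1}^{j-1}\zeta\big(\theta+i\pi+i(2n-j)\gamma\big).\end{gathered} \tag{10}$$

By (6), the expression $\tau_j(t)\tau_j(\omega t)-\tau_{j-1}(\omega t)\tau_{j+1}(t)$ equals one for $j=1$, and is multiplied by $z(\omega^{j-1}t)$ on going from $j-1$ to $j$. Hence

$$f_j^+f_j^-=f_{j-1}f_{j+1}+\varphi_j,\qquad 1\le j\le N. \tag{11}$$

We call $f_j$ *zero-free* if, as a polynomial in $e^\theta$, it has the full degree $(j-1)L$ and no zero in the closed sector $|\arg e^\theta|\le\gamma$, the origin included.

Since $|\theta_p|<\gamma$, the functions $\varphi_2,\dots,\varphi_N$ have no zeros in the strip. The function

$$\psi(\theta)=\chi^{(N-2)L}\prod_p\Big(\frac{\sigma-\sigma_p}{e^\theta-e^{\theta_p}}\Big)^L \tag{12}$$

has neither zeros nor poles there. Direct multiplication gives $\psi^+\psi^-=\varphi_{N-1}$ and $\varphi_j^+\varphi_j^-=\varphi_{j-1}\varphi_{j+1}$. We set

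$$Y_a=f_af_{a+2}/\varphi_{a+1}\quad(1\le a\le N-2),\qquad G=f_{N-1}/\psi. \tag{13}$$

These are analytic in the strip and have finite limits at $\pm\infty$.

For real $\theta$, let $\lambda\in(0,k')$ be the root of $k'(\lambda+\lambda^{-1})=1+k'^2+k^2\sigma^2$, which is the relation between $\lambda$ and $t$ implied by (1). Put

$$\begin{gathered}C=\cosh(N\theta/2),\qquad D=(k'^2+k^2C^2)^{1/2},\\ 
\beta_p^\pm=\frac{k(\lambda\lambda_p)^{1/2}(\sigma\pm\sigma_p)}{k'^{1/2}(1-\lambda\lambda_p)},\qquad B_\pm=\prod_p\beta_p^\pm .\end{gathered} \tag{14}$$

Then $\lambda^{-1}-\lambda=2k\sigma D/k'$. From (5), (10) and (12),

$$\zeta\psi=\chi^{NL}\prod_p(\sigma-\sigma_p)^L,\qquad \alpha\bar\alpha=\zeta\varphi_N=\chi^{2NL}\prod_p(\sigma^2-\sigma_p^2)^L .$$

We can therefore define two more functions on the real axis by

$$Y_{N-1}=\zeta f_{N-1}/\bar\alpha=B_+^{-L}G,\qquad Y_N=\zeta f_{N-1}/\alpha=B_-^LG. \tag{15}$$

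Using $f_{N+1}=\zeta f_{N-1}+\alpha+\bar\alpha$, the relations (11) become

$$f_j^+f_j^-=\varphi_j(1+Y_{j-1})\quad(2\le j<N),\qquad f_N^+f_N^-=\varphi_N(1+Y_{N-1})(1+Y_N). \tag{16}$$

It follows that

$$Y_a^+Y_a^-=\prod_{a'\sim a}(1+Y_{a'})\quad(a\le N-2),\qquad G^+G^-=1+Y_{N-2}. \tag{17}$$

Here $\sim$ is adjacency in the Dynkin diagram $D_N$: the chain $1,\dots,N-2$, with both $N-1$ and $N$ attached to $N-2$.

### The integral equations

If $F$ is continuous on $S$ and analytic inside it, Cauchy's theorem with the kernel $1/\sinh[N(\theta'-\theta)/2]$ gives

$$F=K*(F^++F^-),\qquad K(\theta)=\frac{N}{4\pi\cosh(N\theta/2)}, \tag{18}$$

where $*$ is convolution along the real axis. Note that $\int K=1/2$.

Let $b=-\log B_+$, on the continuous branch that is real when $u_p=u_{p'}=0$. For $1\le a\le N-1$ write $Y_a=e^{\varepsilon_a}$, and using principal logarithms set

$$\ell_a=\log(1+e^{-\varepsilon_a}),\qquad \ell_N=\log\big(1+(B_+B_-)^Le^{\varepsilon_{N-1}}\big). \tag{19}$$

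If we could apply (18) to the logarithms of (17), we would get

$$\varepsilon_a=Lb\,\delta_{a,N-1}+K*\Big[\sum_{a'=1}^{N-1}I_{aa'}(\varepsilon_{a'}+\ell_{a'})+\delta_{a,N-2}\,\ell_N\Big],\qquad 1\le a\le N-1, \tag{20}$$

where $I$ is the adjacency matrix of the chain $1,\dots,N-1$. We justify this step in section 4. First we study (20) in its own right.

Let $\Phi=(1-IK*)^{-1}$. Its Neumann series shows that $\Phi$ is the identity plus a matrix of non-negative integrable kernels. It is symmetric, with Fourier transform

$$\tilde\Phi_{aa'}(\xi)=2\coth(\gamma\xi)\,\frac{\sinh(a\gamma\xi)\sinh((N-a')\gamma\xi)}{\sinh\pi\xi},\qquad a\le a'. \tag{21}$$

In particular $\Phi_{a,N-1}=M_a$ and $\Phi_{N-1,N-2}*K=J_{N-2}$, where

$$J_a(\theta)=\frac{\sin a\gamma}{2\pi(\cosh\theta+\cos a\gamma)}\quad(0\le a<N),\qquad J_N=\delta,\qquad M_a=J_{a-1}+J_{a+1}. \tag{22}$$

The total mass of $J_a$ is $a/N$. Defining $E_a=M_a*b$, we can write (20) as

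$$\varepsilon_a+\ell_a=LE_a+\sum_{a'=1}^{N-1}\Phi_{aa'}*\ell_{a'}+\Phi_{a,N-2}*K*\ell_N. \tag{23}$$

### Bounds on the sources

From (3), $|\lambda_p|=k'/(\cos v_p+k\cos u_p)$. Also

$$|\sigma\pm\sigma_p|^2=2\sigma(C\pm\cos u_p),\qquad \frac{|1-\lambda\lambda_p|^2}{\lambda|\lambda_p|}=\frac{2k^2\sigma}{k'^2}(C\cos v_p+D\cos u_p).$$

Hence

$$|\beta_p^\pm|^2=\frac{k'(C\pm\cos u_p)}{C\cos v_p+D\cos u_p}. \tag{24}$$

Since $\max(1,kC)\le D\le kC+k'$ and $k'<\cos v_p\le1$, this gives

$$|\lambda_p|\le|\beta_p^+|^2\le k'/\cos v_p<1,\qquad |\beta_p^+\beta_p^-|\le|\lambda_p|. \tag{25}$$

Thus $0<\mathrm{Re}\,b\le b_\infty$ and $|B_+B_-|\le e^{-2b_\infty}$, where $b_\infty=-\frac12\log|\lambda_p\lambda_{p'}|$ is the value of $\mathrm{Re}\,b$ at $\pm\infty$. Define

$$g=\min_{a<N}\,\inf_\theta\,\mathrm{Re}\,E_a(\theta),\qquad\text{so that}\qquad 0<\frac1N\log\frac{\cos v_p\cos v_{p'}}{k'^2}\le g\le\frac{2b_\infty}{N}. \tag{26}$$

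By (24), $k'/|\beta_p^+|^2$ is a weighted mean of $\cos v_p$ and the larger number $D$. It decreases as $|u_p|$ increases, so $g$ is a non-increasing function of $|u_p|$ and of $|u_{p'}|$. Because $\mathrm{Re}\,E_{N-1}\le2(N-1)b_\infty/N$, we also have

$$|e^{-LE_a}|\le e^{-gL},\qquad |(B_+B_-)^Le^{LE_{N-1}}|\le e^{-2Lb_\infty/N}\le e^{-gL}. \tag{27}$$

We treat two cases.

**(A)** $u_{p'}=-u_p$, and $L\ge1$ is arbitrary.

**(B)** $u_p$ and $u_{p'}$ are arbitrary in $(-\pi/2,\pi/2)$, and $gL\ge\log(2N^2)$.

The homogeneous lattice of [8] falls under (A) if $u_p=0$, and under (B) for every $p$ once $L$ is large enough. Below, solutions are continuous on $[-\infty,\infty]$, and $\|\cdot\|$ is the supremum over $\theta$ and $a$.

**LEMMA:** *In case (A), (20) has exactly one solution with $|\mathrm{Im}\,\varepsilon_a|\le\pi/2$. It is real and $\varepsilon_a\ge LE_a$. In case (B), (20) has exactly one solution with $\|\varepsilon-LE\|\le1/2$, and it obeys $\|\varepsilon-LE\|\le27/64$. In each case the solution is the limit of an iteration and depends continuously on the parameters. The two solutions agree when both cases apply.*

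*Proof.* In case (A), $b$ is real and $B_\pm\ge0$. Take as unknowns $\varepsilon_1,\dots,\varepsilon_{N-2}$ and $\varepsilon_{N-1}-Lb$, assigning the last to both of the nodes $N-1$ and $N$. Each right-hand side of (20) is then $K*$ applied to a sum over neighbours in $D_N$ of terms $\log(1+de^\eta)$. Here $\eta$ is an unknown and $d\ge0$ is a known function.

The $\eta$-derivative of such a term has modulus at most one when $|\mathrm{Im}\,\eta|\le\pi/2$. Weight the supremum norm by the Perron vector of $D_N$, whose eigenvalue is $2\cos[\pi/(2N-2)]$. The map then has Lipschitz constant $\cos[\pi/(2N-2)]<1$, which gives uniqueness. It preserves real functions, which gives existence. The inequality follows from (23).

In case (B), regard (23) as a fixed-point equation for $\varepsilon-LE$. By (21), $\sum_{a'}\int\Phi_{aa'}=a(N-a)\le N^2/4$, so the kernels acting on $\ell_1,\dots,\ell_N$ have total mass at most $3N^2/8$. On the ball $\|\varepsilon-LE\|\le1/2$, (27) gives

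$$|Y_a^{-1}|<N^{-2}\quad(a<N),\qquad |Y_N|<N^{-2}.$$

So each $\ell_a$, and its derivative, is at most $9/(8N^2)$ in modulus. The map is therefore bounded by $27/64$ and has Lipschitz constant $27/64$. If (A) also holds, the iteration stays real.

In both cases continuity follows because the contraction is uniform. ∎

## 4 Solution of the finite-lattice functional relations

### Calculation of the $\tau_j$

**THEOREM 1:** *In cases (A) and (B), $f_2,\dots,f_N$ are zero-free, and the functions $Y_a$ of (13) and (15) are those given by the Lemma.*

We first vary $k$ with $u_p=-u_{p'}$ fixed. We show that the statement holds at low temperature, and that the set where it holds is both open and closed.

*Low temperature.* As $k'\to0$ we have $y_p\to1$ and $\lambda_p=O(k')$, and similarly for $p'$. Take $|\lambda_q|=1$, with $x_q$ and $y_q$ the principal roots in (1). This includes the point $u_q=\pi/2$. Then $x_q,y_q\to1$, and both weights (2) tend to $\delta_{n,0}$, uniformly in $q$.

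So $T$ and $\hat T$ tend to the projector onto the $N$ constant spin configurations. The vector $\mathbf v$ is positive and shift invariant. After normalization, both $\mathbf v$ and $\hat{\mathbf v}$ therefore tend to the sum of those configurations. Consequently

$$\Lambda\to1\quad\text{uniformly on }|\lambda_q|=1. \tag{28}$$

Next fix a generic $x_q=x$ and take the root $y_q\to1$. Now $\lambda_q=k'/(1-kx^N)$, so $W(n)$ stays bounded while $\overline W(n)\to\delta_{n,0}$. The row of $T\hat{\mathbf v}=T(x,y)\mathbf v$ belonging to a constant configuration shows that $T(x,y)\to1$.

From (7), $\tau_2(t)\to(1-\omega t)^L$. Using $L+1$ values of $x$, the convergence is coefficientwise. Since $z\to0$, (6) gives

$$f_j(\theta)\to\prod_{n=1}^{j-1}\big(1+e^{\theta+i(2n-j)\gamma}\big)^L .$$

For $j\le N$ these limits are zero-free, and they are positive on the real axis. In case (A) we have $\chi>0$. Apart from powers of $\chi$, the functions $\varphi_j$ and $\psi$ are independent of $k$, and they too are positive on the real axis.

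Thus for small $k'$ the $f_j$ are zero-free, and $G$ and the $Y_a$ with $a\le N-2$ have logarithms in $S$ that are nearly real on the real axis. By Schwarz reflection for the limiting functions, the sums $\log Y_a^++\log Y_a^-$ and $\log G^++\log G^-$ are also nearly real. We may therefore take logarithms in (17) with principal values on the right. Then (18) gives (20), and the solution is that of the Lemma by uniqueness.

*Openness.* Suppose the statement holds at some parameter value. The $f_j$ stay zero-free nearby, and the logarithms of $G$ and of the $Y_a$ with $a\le N-2$ vary continuously in $S$.

The logarithms of the two sides of (17) differ by constants in $2\pi i\mathbb Z$. These constants vanish at the original point, since (18) and (20) both hold there. By continuity they vanish nearby, so (20) still holds. The original solution lies in the interior of the region of uniqueness in the Lemma, so the nearby solution is again that of the Lemma.

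*Closedness.* At a limit of such points, the $Y_a$ are still those of the Lemma, since both sets of functions depend continuously on the parameters. Hence no $1+Y_a$ vanishes on $[-\infty,\infty]$. In case (A) this is because $Y_a\ge0$. In case (B) it is because $|Y_a|>N^2$ for $a<N$ and $|Y_N|<N^{-2}$.

By (16), $f_j$ then has full degree and no zero on the boundary of the sector. A zero in the interior would persist at nearby parameter values, so there is none.

This proves case (A) for all $0<k<1$. For case (B), fix $k$ and move along the segment from $(0,0)$ to $(u_p,u_{p'})$. Condition (B) holds on the whole segment, because $g$ is monotone. The statement holds at $(0,0)$ by case (A), and the openness and closedness arguments apply unchanged. ∎

### Calculation of $\Lambda$

Let $\Omega$ be the $\lambda$-sphere slit along $[0,k']$ and $[1/k',\infty]$, with $x$ and $y$ the principal roots in (1). Its closure $\overline\Omega$ keeps the two sides of each slit distinct. The domain $\Omega$ is a double cover of the sector $|\arg t|<\gamma$, and $\lambda\to1/\lambda$ interchanges $x$ with $y$. It contains the points (3) with $0<u_q<\pi$.

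In $\overline\Omega$ we have $|\arg x|,|\arg y|\le\gamma$, while $|\arg y_p|<\gamma/2$. So the denominators in (2) do not vanish for $1\le j\le N-1$. The weights are also finite at $\lambda=0$ and $\lambda=\infty$. Hence $\Lambda$ is analytic in $\Omega$ and continuous on $\overline\Omega$. By (9) and Theorem 1 for $f_N$, *it has no zero on $\overline\Omega$.*

The domain $\Omega$ is an annulus. The winding number of $\Lambda$ round $|\lambda|=1$ is constant along the parameter paths used above, and it is zero by (28). Thus $F=\log\Lambda$ is single-valued.

For real $\theta$, let $(x,y)$ be the boundary point with $t=\omega^{-1/2}e^\theta$ and $\lambda\in(0,k')$, so that $y>0$ and $\omega^{1/2}x>0$. The boundary of $\Omega$ is traced by $(x,y)$, $(y,\omega x)$, $(y,x)$ and $(\omega x,y)$. Put

$$H_1=\Lambda(x,y)\Lambda(y,\omega x),\qquad H_2=\Lambda(y,x)\Lambda(\omega x,y).$$

Equation (8) gives $H_1$. Equation (9) at $t$ and at $\omega t$, together with (16), gives $H_1H_2$. The result is

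$$\begin{aligned}H_1&=h_1^L(1+Y_N)^2,& h_1&=\prod_p\frac{N[t_p,t]}{[x_p,x][y_p,y]},\\ 
H_2&=h_2^L(1+Y_{N-1})^2,& h_2&=\prod_p\frac{N\omega^{-1}\mu_p^{2N-2}[t_p,t][x_p,x]}{[y_p,x][y_p,\omega x][y_p,y]}.\end{aligned} \tag{29}$$

Write $F=F_e+(\lambda^{-1}-\lambda)\Psi$, with $F_e$ and $\Psi$ invariant under $\lambda\to1/\lambda$. Both are analytic functions of $t$ in the sector. In what follows, $\log H_1$ and $\log H_2$ mean the corresponding sums of boundary values of $F$.

The two boundary values of $F_e$ add up to $\frac12(\log H_1+\log H_2)$. At the point (3) we have $\log t_q=i(2u_q-\pi)/N$, so (18) gives

$$F_e(q)=\frac{N}{8\pi i}\int\frac{\log H_1+\log H_2}{\sinh(N\theta/2-iu_q)}\,d\theta .$$

As a function of $t^N$, $\Psi$ is analytic off the negative real axis, bounded at zero, and $O(t^{-N})$ at infinity. Its upper boundary value at $t^N=-\sigma^2$ exceeds the lower one by $(\log H_2-\log H_1)/[2(\lambda^{-1}-\lambda)]$. Cauchy's formula gives

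$$\Psi(q)=\frac{N}{4\pi i}\int\frac{\log H_1-\log H_2}{\lambda^{-1}-\lambda}\,\frac{\sigma^2\,d\theta}{\sigma^2+t_q^N}.$$

Now $t_q^N=-e^{2iu_q}$ and $\lambda_q^{-1}-\lambda_q=2ke^{iu_q}\cos v_q/k'$. Adding the two parts,

$$F(q)=\frac12\int(V_+\log H_1+V_-\log H_2)\,d\theta,\qquad V_\pm(\theta)=\frac{N(1\pm D^{-1}\cos v_q)}{4\pi i\sinh(N\theta/2-iu_q)}. \tag{30}$$

Since $V_\pm(-\theta)=\overline{V_\pm(\theta)}$, the integrals $\int V_\pm$ are real. The real part of (30) is therefore the same for any continuous branches of the two logarithms.

It remains to substitute (29), and to use (23) with $a=N-1$ for $\log(1+Y_{N-1})=\varepsilon_{N-1}+\ell_{N-1}$. Define the $L$-independent quantities

$$\log\kappa=\frac14\,\mathrm{Re}\int\big[V_+\log h_1+V_-(\log h_2+2E_{N-1})\big]\,d\theta, \tag{31}$$

$$w_a=M_a*V_-\quad(a<N),\qquad w_N=V_++J_{N-2}*V_- . \tag{32}$$

We have proved the following.

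**THEOREM 2:** *In cases (A) and (B), for $0<u_q<\pi$,*

$$\log|\Lambda|=2L\log\kappa+\mathrm{Re}\sum_{a=1}^N\int_{-\infty}^\infty w_a(\theta)\,\ell_a(\theta)\,d\theta, \tag{33}$$

*where the $\ell_a$ are formed by (19) from the solution of (20) specified in the Lemma.*

### Comments

In case (A) the physical interval of $u_q$ lies inside $(0,\pi)$. If $u_p$ and $u_{p'}$ have the same sign, it extends beyond $(0,\pi)$. There $\Lambda$ follows from (8), which shifts $u_q$ by $\pi$, with $\log G$ evaluated at imaginary $\theta$ by (18).

By (23) and (27), as $L\to\infty$,

$$\ell_a=e^{-LE_a}\big(1+O(e^{-gL})\big)\quad(a<N),\qquad \ell_N=(B_+B_-)^Le^{LE_{N-1}}\big(1+O(e^{-gL})\big).$$

So $\kappa$ is the bulk partition function per site, and (33) gives the leading exponential correction as an explicit integral.

In case (A) the $\ell_a$ are non-negative and $\mathrm{Re}\,V_\pm>0$. Hence $\Lambda>\kappa^{2L}$ at every width, throughout the physical regime.

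## 5 The scaling limit

Define

$$\nu=\Big(\frac{1-k'}{1+k'}\Big)^{1/2},\qquad m=\frac{8\,\Gamma(1/N)}{\sqrt\pi\,(N+2)\,\Gamma(1/2+1/N)}\;\nu^{1+2/N}, \tag{34}$$

and set $\bar u=(u_p+u_{p'})/2$, $u_d=(u_p-u_{p'})/2$. The ground-state TBA equations of the thermally perturbed $Z_N$ parafermion theory [13, 14] are

$$\epsilon_a+\mathcal L_a=r\sin(a\gamma)\cosh\theta+\sum_{a'=1}^{N-1}\Phi_{aa'}*\mathcal L_{a'},\qquad \mathcal L_a=\log(1+e^{-\epsilon_a}), \tag{35}$$

for $1\le a\le N-1$. Their scaling function is

$$c(r)=\frac{3r}{\pi^2}\sum_{a=1}^{N-1}\sin(a\gamma)\int\cosh\theta\;\mathcal L_a(\theta)\,d\theta. \tag{36}$$

There is at most one real solution with bounded $\mathcal L_a$. Indeed, the difference of two such solutions is bounded and equals $IK*$ applied to the difference of their functions $\log(1+e^{\epsilon_a})$. This is a contraction as in the Lemma, with constant $\cos\gamma$. In particular the solution is even in $\theta$. Its existence follows from the case $\bar u=0$ below.

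**THEOREM 3:** *Fix $u_p$, $u_{p'}$ and $0<u_q<\pi$. Let $k\to0$ and $L\to\infty$ with $mL\cos u_d\to r\in(0,\infty)$. Suppose that $\bar u=0$, or else that $r\sin\gamma\cos\bar u>\log(2N^2)$. Then*

$$L\big(\log|\Lambda|-2L\log\kappa\big)\;\longrightarrow\;\frac{\pi}{6}\,\frac{\sin(u_q-\bar u)}{\cos u_d}\;c(r). \tag{37}$$

### The sources and weights

Put $s=\nu\sigma$ and $e^{\theta_0}=\nu^{-2/N}$, so that $e^{\theta-\theta_0}=s^{2/N}$. The letters $A,A'$ denote positive constants independent of $k$ and $\theta$.

We have $k'(\lambda^{-1/2}\mp\lambda^{1/2})^2=(1\mp k')^2+k^2\sigma^2$, and likewise for $\lambda_p$. Substituting in (14) gives

$$\frac{\sqrt{1-\nu^4}\,(\sigma+\sigma_p)}{\beta_p^+}=\sigma\sqrt{1+\nu^2\sigma^{-2}}\sqrt{1+\nu^2\sigma_p^2}+\sigma_p\sqrt{1+\nu^2\sigma_p^{-2}}\sqrt{1+\nu^2\sigma^2}.$$

Hence $b(-\theta)=\overline{b(\theta)}$ and, uniformly for $\theta\ge0$,

$$b=\big(\sqrt{1+s^2}-1\big)\sum_p\frac{\sigma_p}{\sigma+\sigma_p}+O(\nu^2). \tag{38}$$

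By (38) and (30), both $|b|$ and $|V_-|$ are at most $A\nu\min(s,1)$ for $\theta\ge0$. At fixed $s$,

$$\frac b\nu\to(\sigma_p+\sigma_{p'})\frac{\sqrt{1+s^2}-1}{s},\qquad \frac{V_-}{\nu}\to\frac{Ne^{iu_q}}{2\pi i}\,\frac{1-(1+s^2)^{-1/2}}{s}.$$

Apart from the delta function in $M_{N-1}$, each $M_a$ lies between two positive multiples of $e^{-|\theta|}$. Moreover $e^{|\theta|}M_a\to(2/\pi)\sin a\gamma\cos\gamma$ as $|\theta|\to\infty$. The delta function contributes $O(\nu^2)$ on compact sets and at most $A\nu^{1+2/N}e^{|\theta|}$ everywhere.

In the convolutions $M_a*b$ and $M_a*V_-$, use $s$ as the integration variable on each half-line. Since $N>2$, the function $s^{-1-2/N}\min(s,1)$ is integrable, so dominated convergence applies. The beta integrals that arise are

$$\frac2N\int_0^\infty\frac{\sqrt{1+s^2}-1}{s^{2+2/N}}\,ds=\int_0^\infty\frac{1-(1+s^2)^{-1/2}}{s^{2+2/N}}\,ds=\frac{\pi m\,\nu^{-1-2/N}}{8\cos\gamma}.$$

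We obtain, for $a<N$ and locally uniformly in $\theta$,

$$LE_a\to r\sin(a\gamma)\cosh(\theta+i\bar u),\qquad Lw_a\to\frac{r\sin a\gamma}{2\pi i\cos u_d}\sinh(\theta+iu_q). \tag{39}$$

We also know that $\mathrm{Re}\,b>0$ everywhere, and (38) gives $\mathrm{Re}\,b\ge A'\nu$ for $|\theta|\ge\theta_0$. With the same bounds on $M_a$ this yields

$$L|w_a|\le A\cosh\theta,\qquad L\,\mathrm{Re}\,E_a\ge A'\min(e^{|\theta|},e^{\theta_0}). \tag{40}$$

In particular $gL\to r\sin\gamma\cos\bar u$. So under the hypotheses of the theorem, (A) or (B) holds for all small $k$.

### Convergence of the solution

The functions $\varepsilon_a-LE_a$ are uniformly bounded. In case (B) this is part of the Lemma. In case (A) we have $\ell_a\le\log2$ for $a<N$. Writing $\Delta=\varepsilon_{N-1}-LE_{N-1}$, (23) and (27) give

$$\|\Delta\|\le A+\frac{N-2}{N}\|\ell_N\|,\qquad \|\ell_N\|\le\log2+\|\Delta\|.$$

These bound $\ell_N$, and hence every $\varepsilon_a-LE_a$.

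Since $Lb_\infty\ge A'e^{\theta_0}$, it follows from (27) and (40) that

$$\|\ell_N\|\le A\exp(-A'e^{\theta_0}),\qquad |\ell_a|\le A\exp\big[-A'\min(e^{|\theta|},e^{\theta_0})\big]\quad(a<N).$$

Now $\int|w_a|\le A$, and $L$ is of order $e^{(1+N/2)\theta_0}$. So the term $a=N$ of (33), and the regions $|\theta|>\theta_0$ in the other terms, contribute nothing to (37). On $|\theta|\le\theta_0$ the integrands $Lw_a\ell_a$ are dominated by a fixed integrable function.

By (23), the $\varepsilon_a-LE_a$ are convolutions of uniformly bounded functions with fixed integrable kernels, so they are equicontinuous. Every subsequential limit of the $\varepsilon_a$ solves (35) with $\cosh\theta$ replaced by $\cosh(\theta+i\bar u)$. If $\bar u=0$, the limit is the unique real solution. Then (39) and the evenness of $\mathcal L_a$ give (37).

If $\bar u\ne0$, consider (35) with $\cosh(\theta+\vartheta)$ in place of $\cosh\theta$. Here $\vartheta$ lies in the strip about the real axis where $r\sin\gamma\cos(\mathrm{Im}\,\vartheta)>\log(2N^2)$. The contraction of case (B) gives a unique solution within distance $1/2$ of the source, and it is analytic in $\vartheta$. Our limit is this solution at $\vartheta=i\bar u$.

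For real $\vartheta$ it is a translate of the real solution, so

$$\int\sinh(\theta+iu_q)\,\mathcal L_a(\theta;\vartheta)\,d\theta=\sinh(iu_q-\vartheta)\int\cosh\theta\,\mathcal L_a(\theta)\,d\theta .$$

Both sides are analytic in $\vartheta$. Setting $\vartheta=i\bar u$ and using (39) gives (37). ∎

## 6 Summary

The infinite-lattice inversion relation of [8] gives the bulk free energy, provided one makes two analyticity assumptions. The finite-lattice relation (8) gives the free energy of the cylinder with no such assumption. The terms neglected in the infinite-lattice limit complete the relations (16), and these prevent zeros from entering the strip as the temperature rises from zero.

The outcome is the exact formula (33). Although the model has no rapidity-difference property, its scaling limit (37) has one: for the homogeneous lattice the rapidities enter only through the factor $\sin(u_q-u_p)$. The function $c(r)$ is that of a relativistic theory with masses $m\sin(\pi a/N)$.

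For mirror-image vertical rapidities the results are complete, covering every width, every subcritical temperature and every $r>0$. For other vertical rapidities the sources in (20) are complex, and we have not proved (33) below the threshold (B), nor (37) below the corresponding value of $r$. We have not treated the boundary values $|u_p|=\pi/2$, or eigenvalues other than the largest.

## Appendix: comparison with known results

These remarks are not used in the proofs.

*The bulk term.* For $p'=p$, Baxter's infinite-lattice solution [8] obeys (17) and (29) with $1+Y_a$ replaced by $Y_a$ for $a<N$, and $1+Y_N$ replaced by one. The single cut of his $\tau_2$ lies outside the strips for $f_2,\dots,f_N$, and by (9) his partition function per site is analytic and non-zero in $\Omega$. The Cauchy integrals (18) and (30) therefore apply to it. So (31) is his double integral in other variables.

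*The mass.* Au-Yang and Perk [11] give the interfacial tension of the symmetric model near criticality, for a spin difference $a$ and in units of $k_BT$, as

$$\frac{8\sin(\pi a/N)\,B(1/N,1/2)}{\pi(N+2)}\,\eta^{1+N/2},\qquad \eta^N=\frac{1-k'}{1+k'},$$

where $B$ is the beta function. This is exactly $m\sin(a\gamma)$, with $m$ as in (34).

*Three states.* For $N=3$ we have $\epsilon_1=\epsilon_2$, and (21) reduces (35) to

$$\epsilon(\theta)=\frac{\sqrt3}{2}\,r\cosh\theta+\frac{2\sqrt3}{\pi}\int\frac{\cosh(\theta-\theta')}{1+2\cosh2(\theta-\theta')}\log\big(1+e^{-\epsilon(\theta')}\big)\,d\theta' .$$

This is Zamolodchikov's equation [13] for the scaling three-state Potts model.
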